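# Finite-Error Prediction in Hat Problems with Uncountably Many Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hat problems in which infinitely many agents, each seeing only some of the others, simultaneously guess their own colors and aim to make finitely many errors. An obvious obstruction is an infinite sequence of agents none of whom sees a later one. Hardin and Taylor showed that it is the only obstruction for transitive visibility, and Hardin showed the same for arbitrary visibility among countably many agents.

We prove in ZFC that this fails in general, already for two colors and one-way visibility on $\omega_1$. For every infinite cardinal $\lambda$, we also construct a symmetric visibility relation in which two out of any three agents see each other, yet every strategy can be forced into $\lambda$ errors.

On the positive side, we characterize the relations admitting *linear* finite-error strategies by a chain condition on ideals, and deduce that they are closed under intersection. Finally, we show that four conditions which coincide for countably many agents are pairwise distinct for $\aleph_1$ agents.

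## 1 Introduction

**Hat problems.** Each agent in a set $X$ wears a colored hat, and a visibility relation prescribes who sees whom. All agents guess their own colors at once, following a joint strategy, or *predictor*, fixed in advance. Gabay and O'Connor observed that if everyone sees all other hats, the axiom of choice provides a predictor making finitely many errors on every coloring (see [5]). We ask how much visibility such a *finite-error* predictor requires.

**Transitive visibility.** A relation is *thick* if there is no infinite sequence of distinct agents in which nobody sees a later term. Thickness is necessary, since along such a sequence the agents can be made wrong one after the other. Hardin and Taylor [6, 9] proved that it is sufficient for transitive relations. Their *μ-predictor* well-orders the colorings and has each agent follow the least coloring consistent with its view.

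**Beyond transitivity.** Hardin [4] proved that every thick relation on a countable set has a transitive thick subrelation. Hence thickness characterizes finite-error predictability for countably many agents. He also gave an uncountable thick relation without such a subrelation. This shows that the method does not extend, and raises the question which we answer here:

> Does every thick visibility relation admit a finite-error predictor?

We know of no earlier answer in ZFC. We recall that the monograph [9] treats related questions on $\omega_1$ under additional axioms such as $\diamondsuit$. We have not been able to compare those statements with ours, and we claim no priority for consistency results.

**Other variants.** Different goals lead to different theories. These include securing one correct guess [8], being correct on a set in a given ultrafilter [12], inspecting only finitely many hats [11], and guessing sequentially [10]. Linear strategies have been studied for finite hat games [1].

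**Our results.** We compare four conditions on a visibility relation.

- **(W)** There is a well-quasi-order $\le$ on the agents such that $x$ sees $y$ whenever $x\le y$ and $x\ne y$.
- **(L)** There is a linear finite-error predictor for the colors $\mathbb F_2$.
- **(F)** There is a finite-error predictor for two colors.
- **(T)** The relation is thick.

Condition (W) amounts to having a transitive thick subrelation. Hardin's theorem therefore gives (T) ⇒ (W) for countable $X$.

**Theorem 1.** *We have* (W) ⇒ (L) ⇒ (F) ⇒ (T). *For $\aleph_1$ agents, none of these implications can be reversed.*

The failure of (T) ⇒ (F) answers the question above. Section 3 proves it, and shows that it persists under a much stronger hypothesis than thickness. Section 4 characterizes (L). Section 5 applies this characterization to examples and completes the proof of Theorem 1. We do not obtain a characterization of (F).

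## 2 Preliminaries

We work in ZFC.

**Visibility.** A *visibility relation* is an irreflexive relation $V$ on a set $X$ of agents. We write $V(x)$ for the set of agents seen by $x$, and
$$B(x)=X\setminus(V(x)\cup\{x\})$$
for the set of agents *hidden* from $x$. Thus $V$ is thick if there is no injective sequence with $x_j\in B(x_i)$ for all $i<j<\omega$.

If $V$ is symmetric, its *hidden graph* joins $x$ and $y$ when $y\in B(x)$. In this case $V$ is thick exactly when the hidden graph has no infinite clique.

**Predictors.** Let $K$ be a set of colors. A *coloring* is a map $f\in K^X$. A *predictor* is a family of maps $P_x:K^X\to K$ such that $P_x(f)$ depends only on $f|_{V(x)}$. Agent $x$ *errs* on $f$ if $P_x(f)\neq f(x)$. The predictor is *finite-error* if finitely many agents err on each coloring.

If $K$ is a vector space, the predictor is *linear* when every $P_x$ is linear. A coloring is then *supported in* $N$ if it vanishes outside $N$. We write $1_Z$ for the indicator function of $Z$.

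A predictor for $K$ yields one for any nonempty $K'\subseteq K$ with no additional errors: replace guesses outside $K'$ by a fixed color. Negative results for two colors therefore hold for all larger color sets.

Clearly (L) ⇒ (F). For (F) ⇒ (T), take a sequence $(x_i)$ witnessing that $V$ is not thick, and give color $0$ to all other agents. The guess of $x_i$ depends only on the colors of $x_0,\dots,x_{i-1}$, so we can recursively make every $x_i$ err.

**Two classical results.** We use the following theorems.

- *Free sets* (Hajnal [3]). Let $\mu<\theta$ be infinite cardinals, let $|\Theta|=\theta$, and let $F(i)\subseteq\Theta$ have size $<\mu$ for each $i\in\Theta$. Then there is $I\subseteq\Theta$ of size $\theta$ with $j\notin F(i)$ for all distinct $i,j\in I$.
- *Partitions of triples* (Erdős and Rado [2]). Every coloring of the three-element subsets of $\omega_1$ with finitely many colors has a homogeneous set of order type $\omega+1$.

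## 3 Thickness does not suffice

This section proves two results. In the first, the number of agents is the least possible, by Hardin's theorem.

**Theorem 2.** *There is a thick visibility relation on $\omega_1$, in which agents see only larger agents, that has no finite-error predictor for two colors.*

**Theorem 3.** *For every infinite cardinal $\lambda$, there is a symmetric visibility relation whose hidden graph is triangle-free and has chromatic number at most $\lambda$, such that every predictor for two colors makes at least $\lambda$ errors on some coloring.*

Both proofs use the same mechanism. The agents are divided into *rows*. If one row is colored $1$ and everything else $0$, most members of that row must guess $1$. We select such members in many different rows, color them $0$, and color the rest of their rows $1$. Each selected agent is blind to the colored parts of the other rows, so it still guesses $1$ and errs.

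### 3.1 A counterexample on $\omega_1$

Fix $S\subseteq 2^\omega$ of size $\aleph_1$ and let $X=S\times\omega$. Writing $b|n$ for the prefix of $b$ of length $n$, put
$$Z(b,n)=\{(c,n)\in X: c|n=b|n\},\qquad Z^-(b,n)=Z(b,n)\setminus\{(b,n)\}.$$
The sets $Z(b,n)$ are the *rows*, and the sets $\{b\}\times\omega$ are the *columns*. There are countably many rows and uncountably many columns, which gives the following.

**Lemma 4.** *If finitely many agents are marked in each row, then some column has no marked agent.*

*Proof of Theorem 2.* Well-order $S$ in type $\omega_1$ and order $X$ lexicographically, so that $X$ has type $\omega_1$. Let $(b,n)$ see all larger agents, except those in $Z^-(b,m)$ for $m\neq n$.

We first check thickness. Suppose that $x_i=(b_i,n_i)$ are distinct and that $x_j\in B(x_i)$ for all $i<j$. Passing to a subsequence, we may assume that the sequence is increasing. Then for $i<j$,
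$$b_i\neq b_j,\qquad n_i\neq n_j,\qquad b_i|n_j=b_j|n_j.$$
Thus the $n_j$ are unbounded, and $b_0|n_j=b_j|n_j=b_1|n_j$ for all $j\ge2$. This gives $b_0=b_1$, a contradiction.

Now suppose that $P$ is a finite-error predictor. In each row $Z$, mark the agents that err on $1_Z$. By Lemma 4, there is $b$ such that $(b,n)$ guesses $1$ on $1_{Z(b,n)}$ for every $n$.

Let $f$ be the indicator function of $\bigcup_m Z^-(b,m)$. The colorings $f$ and $1_{Z(b,n)}$ differ only at $(b,n)$ and on the sets $Z^-(b,m)$ with $m\neq n$. Agent $(b,n)$ sees none of these points, so it guesses $1$ on $f$. Since $f(b,n)=0$ for all $n$, the whole column errs. ∎

### 3.2 A triangle-free counterexample

**Proof overview.** We grow the agents as a forest. Whenever $\lambda$ branches are sufficiently independent, we add a row which extends each of them by one agent. Adding vertices for every independent selection is in the spirit of Zykov's construction [13].

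Independence will exclude triangles. Having a row for every independent family will prevent a predictor from making all branches terminate early.

**The construction.** Fix an infinite cardinal $\lambda$ and a set $\Theta$ of size $\lambda^{++}$, whose elements we call *tribes*. Every agent $x$ will have a tribe $\tau(x)$, a row $r(x)$, and a *past*, which is a sequence of agents. Every row $r$ will have a *trace* $\operatorname{tr}(r)\subseteq\Theta$.

A *history* of tribe $i$ is a sequence $h=(x_\alpha)_{\alpha<\gamma}$ of agents of tribe $i$, with $\gamma<\lambda$, in which the past of each $x_\alpha$ is $(x_\beta)_{\beta<\alpha}$. The empty history is allowed. The trace of $h$ is
$$\operatorname{tr}(h)=\bigcup_{\alpha<\gamma}\operatorname{tr}(r(x_\alpha)).$$

Let $I\subseteq\Theta$ have size $\lambda$, and for each $i\in I$ let $h_i$ be a history of tribe $i$. The family $(h_i)_{i\in I}$ is *admissible* if all the $h_i$ have the same length and
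$$j\notin\operatorname{tr}(h_i)\quad\text{for all distinct } i,j\in I. \tag{1}$$

We proceed in stages $\xi<\lambda^+$. At stage $\xi$, we consider each admissible family $(h_i)_{i\in I}$ which consists of agents from earlier stages and has not yet been used. For it we create a row $r$ containing, for each $i\in I$, one new agent with tribe $i$ and past $h_i$. We set
$$I(r)=I,\qquad \operatorname{tr}(r)=I\cup\bigcup_{i\in I}\operatorname{tr}(h_i).$$

Let $X$ be the set of all agents so created. By induction, all traces have size at most $\lambda$. An admissible family involves at most $\lambda$ agents and $\lambda^+$ is regular, so every admissible family over $X$ has received a row.

Write $x\prec y$ if $x$ occurs in the past of $y$. Two distinct agents in the same row are *mates*. We define the hidden graph $H$ by joining $x$ and $y$ whenever
$$y\text{ is a mate of some }x'\text{ with }x\prec x'\text{ or }x'\prec x. \tag{2}$$
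All other pairs of distinct agents see each other.

In (2) we have $\tau(x)=\tau(x')\neq\tau(y)$. Moreover, the pasts of $y$ and $x'$ have equal length, while those of $x$ and $x'$ do not. So adjacent agents have different tribes, and the length of the past is a proper coloring of $H$ with $\lambda$ colors.

**First step: there are no triangles.** In (2), $y$ is created at the same stage as $x'$, and $x$ is not. Adjacent agents are therefore created at different stages.

**Lemma 5.** *Let $x,y$ be adjacent, with $x$ created before $y$. Then $\operatorname{tr}(r(x))\subseteq\operatorname{tr}(r(y))$, and there is a tribe $m_{xy}\in\{\tau(x),\tau(y)\}$ such that*
$$m_{xy}\in I(r(x))\qquad\text{and}\qquad \operatorname{tr}(r(x))\cap I(r(y))=\{m_{xy}\}.$$

*Proof.* Let $r(y)$ arise from the family $(h_i)_{i\in I}$. Given the order of creation, (2) leaves two possibilities.

- The agent $x$ lies in the past of a mate of $y$. We put $m=\tau(x)$.
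- The agent $x$ is a mate of an agent in the past of $y$. We put $m=\tau(y)$.

In both cases $m\in I$, and the history $h_m$ contains a member of $r(x)$. Hence $m\in I(r(x))$ and
$$\operatorname{tr}(r(x))\subseteq\operatorname{tr}(h_m)\subseteq\operatorname{tr}(r(y)).$$
By (1), $m$ is the only element of $I$ which can belong to $\operatorname{tr}(h_m)$. ∎

**Lemma 6.** *The graph $H$ is triangle-free.*

*Proof.* Let $x,y,z$ form a triangle, listed in order of creation. Their tribes are distinct. By Lemma 5,
$$m_{xz}\in\operatorname{tr}(r(x))\cap I(r(z))\subseteq\operatorname{tr}(r(y))\cap I(r(z))=\{m_{yz}\}.$$
So $m_{xz}=m_{yz}$. This tribe lies in both $\{\tau(x),\tau(z)\}$ and $\{\tau(y),\tau(z)\}$, so it is $\tau(z)$.

By Lemma 5 again, $\tau(z)$ belongs to both $I(r(x))$ and $I(r(y))$. Therefore $\tau(z)=m_{xy}\in\{\tau(x),\tau(y)\}$, a contradiction. ∎

**Second step: forcing errors.** Suppose that $P$ makes fewer than $\lambda$ errors on every coloring. Call an agent $x$ *good* if $P_x(1_{r(x)})=1$. Rows have $\lambda$ members, so every row contains a good agent.

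**Lemma 7.** *There are good agents $(x_\alpha)_{\alpha<\lambda}$ with $x_\alpha\prec x_\beta$ whenever $\alpha<\beta$.*

*Proof.* Suppose not. For each tribe $i$, start from the empty history. Repeatedly append a good agent of tribe $i$ whose past is the current history, taking unions at limit steps. By assumption this stops before step $\lambda$. We obtain a history $h_i$ which is not the past of any good agent of tribe $i$.

There is a set $\Theta'$ of $\lambda^{++}$ tribes whose histories $h_i$ have the same length. Apply the free set theorem to $i\mapsto\operatorname{tr}(h_i)\cap\Theta'$, with $\mu=\lambda^+$. It gives $I\subseteq\Theta'$ of size $\lambda$ satisfying (1).

The family $(h_i)_{i\in I}$ is admissible, so it has a row. This row contains a good agent, whose tribe is some $i\in I$ and whose past is $h_i$. This contradicts the choice of $h_i$. ∎

We now finish the proof of Theorem 3. Take $(x_\alpha)_{\alpha<\lambda}$ from Lemma 7, and let $f$ be $1$ on the mates of these agents and $0$ elsewhere. All the $x_\alpha$ have the same tribe, so none is a mate of another, and $f(x_\alpha)=0$.

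The colorings $f$ and $1_{r(x_\alpha)}$ differ only at $x_\alpha$ and at mates of the $x_\beta$ with $\beta\neq\alpha$. By (2), $x_\alpha$ sees none of them. Being good, it guesses $1$ on $f$. Thus $P$ makes $\lambda$ errors on $f$, a contradiction. ∎

## 4 A characterization of linear predictability

### 4.1 Ideal systems and statement of the result

An *ideal system* for $V$ assigns to each agent $x$ an ideal $\mathcal I_x$ of subsets of $X$ such that
$$B(x)\in\mathcal I_x\qquad\text{and}\qquad\{x\}\notin\mathcal I_x.$$
Intuitively, $\mathcal I_x$ consists of the sets which $x$ agrees to ignore. The system is *Noetherian* if there are no sets $Y_0\supseteq Y_1\supseteq\cdots$ and agents $x_0,x_1,\dots$ with
$$Y_n\notin\mathcal I_{x_n}\quad\text{and}\quad Y_{n+1}\in\mathcal I_{x_n}\qquad\text{for all }n. \tag{3}$$

**Theorem 8.** *The following are equivalent.*

1. *$V$ satisfies* (L).
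2. *$V$ has a Noetherian ideal system.*
3. *For every vector space of colors, over any field, $V$ has a linear finite-error predictor.*

*In this case $V$ has a finite-error predictor for every nonempty set of colors.*

The implication 3 ⇒ 1 is trivial. The last assertion follows from 3, since every set embeds in a vector space. The next two subsections prove the remaining implications.

### 4.2 From ideals to predictors

A *rank* for an ideal system is a map $\rho$ from subsets of $X$ to ordinals, monotone under inclusion, with the following property:

> if $Y\notin\mathcal I_x$ and $N\in\mathcal I_x$, then $Y\cap N$ is a finite union of sets of rank smaller than $\rho(Y)$.

**Lemma 9.** *A Noetherian ideal system has a rank $\rho$ such that $\rho(Y\cap N)<\rho(Y)$ whenever $Y\notin\mathcal I_x$ and $N\in\mathcal I_x$.*

*Proof.* Write $Z\sqsubset Y$ if $Z\subseteq Y$ and there is an agent $x$ with $Z\in\mathcal I_x$ and $Y\notin\mathcal I_x$. This relation is well-founded because the system is Noetherian. Let $\rho$ be its rank function.

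If $Z\sqsubset Y\subseteq Y'$ then $Z\sqsubset Y'$, so $\rho$ is monotone. If $Y\notin\mathcal I_x$ and $N\in\mathcal I_x$, then $Y\cap N\sqsubset Y$. ∎

The next construction is a linear counterpart of the μ-predictor [6]. It well-orders sets of agents rather than colorings.

**Lemma 10.** *If $V$ has an ideal system with a rank, then it has a linear finite-error predictor for every vector space $K$.*

*Proof.* Well-order the subsets of $X$ by increasing rank, placing the singletons first within each rank. By monotonicity, $\{x\}$ precedes every other set containing $x$.

Let $A_Y$ be the space of colorings supported in $Y$. Let $A_{<Y}$ be the sum of the spaces $A_Z$ with $Z$ preceding $Y$. Its elements are the colorings supported in a finite union of such sets. Choose a complement $C_Y$ of $A_Y\cap A_{<Y}$ in $A_Y$. By transfinite induction,
$$K^X=\bigoplus_{Y\subseteq X}C_Y.$$
We write $f=\sum_Y f_Y$ accordingly. No set preceding $\{x\}$ contains $x$, so $C_{\{x\}}=A_{\{x\}}$.

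We claim that if $f$ is supported in some $N\in\mathcal I_x$, then $f_Y=0$ for all $Y\notin\mathcal I_x$. We argue by induction on the number of nonzero components, the case $f=0$ being clear. Let $Y$ be the last set with $f_Y\neq0$, and let $f'=f-f_Y\in A_{<Y}$.

Suppose that $Y\notin\mathcal I_x$. Then $Y\cap N$ is a finite union of sets preceding $Y$. The coloring $f_Y=f-f'$ is supported in the union of $Y\cap N$ and the support of $f'$. Hence $f_Y\in A_{<Y}$, which is impossible for a nonzero element of $C_Y$.

So $Y\in\mathcal I_x$. Then $f'$ is supported in $N\cup Y\in\mathcal I_x$, and the induction hypothesis applied to $f'$ proves the claim.

Now define the linear map
$$P_x(f)=f(x)-f_{\{x\}}(x).$$
It vanishes on $A_{\{x\}}=C_{\{x\}}$. By the claim, it also vanishes on $A_{B(x)}$, since $B(x)\in\mathcal I_x$ and $\{x\}\notin\mathcal I_x$. Therefore $P_x(f)$ depends only on $f|_{V(x)}$.

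Finally, $x$ errs on $f$ exactly when $f_{\{x\}}\neq0$. This holds for finitely many $x$. ∎

Lemmas 9 and 10 prove 2 ⇒ 3.

### 4.3 From predictors to ideals

We now prove 1 ⇒ 2. Let $P$ be a linear finite-error predictor over $\mathbb F_2$. The linear map $E_x(f)=f(x)+P_x(f)$ takes the value $1$ exactly when $x$ errs on $f$. Put
$$\mathcal I_x=\{N\subseteq X: E_x(f)=0\text{ for every }f\text{ supported in }N\}.$$
By linearity this is an ideal. It contains $B(x)$ but not $\{x\}$, because $P_x$ vanishes on colorings which vanish on $V(x)$.

Suppose that $(Y_n)$ and $(x_n)$ satisfy (3). The $x_n$ are distinct, since for $m>n$ the set $Y_m$ belongs to $\mathcal I_{x_n}$ but not to $\mathcal I_{x_m}$.

As $\mathcal I_{x_n}$ is an ideal, $Y_n\setminus Y_{n+1}\notin\mathcal I_{x_n}$. So $E_{x_n}$ takes both values on colorings supported in $Y_n\setminus Y_{n+1}$. We may thus choose such colorings $f_n$ recursively, with
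$$E_{x_n}(f_0+\dots+f_n)=1.$$
Their supports are disjoint, so the pointwise sum $f=\sum_n f_n$ is defined. The difference $f-(f_0+\dots+f_n)$ is supported in $Y_{n+1}\in\mathcal I_{x_n}$, so $E_{x_n}(f)=1$ for every $n$.

Hence infinitely many agents err on $f$, a contradiction. This completes the proof of Theorem 8. ∎

### 4.4 Closure under intersection

**Theorem 11.** *If two visibility relations on $X$ satisfy* (L), *then so does their intersection.*

*Proof.* For $k=1,2$, take a Noetherian system $(\mathcal I^k_x)$ for the $k$-th relation, and a rank $\rho_k$ as in Lemma 9. Let
$$\mathcal I_x=\{N_1\cup N_2: N_1\in\mathcal I^1_x,\ N_2\in\mathcal I^2_x\}.$$
This is an ideal system for the intersection. Let $\rho(Y)$ be the natural (Hessenberg) sum of $\rho_1(Y)$ and $\rho_2(Y)$. This sum is strictly increasing in each argument, and $\rho$ is monotone.

Take $Y\notin\mathcal I_x$ and $N=N_1\cup N_2$ as above. Then $Y$ belongs to neither $\mathcal I_x^1$ nor $\mathcal I_x^2$. Passing from $Y$ to $Y\cap N_k$ decreases $\rho_k$ and does not increase the other rank. So $Y\cap N$ is a union of two sets of rank smaller than $\rho(Y)$, and Lemma 10 applies. ∎

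## 5 Examples and separations

### 5.1 A convenient criterion

Principal ideals already cover many cases. The following criterion is close to the topological μ-predictor of Hardin and Taylor [7].

**Lemma 12.** *For each agent $x$, let $U_x$ satisfy $x\in U_x\subseteq V(x)\cup\{x\}$. Assume that every infinite sequence of agents $(x_n)$ has an index $n$ with $U_{x_n}\subseteq\bigcup_{k<n}U_{x_k}$. Then $V$ satisfies* (L).

*Proof.* Let $\mathcal I_x$ consist of the sets disjoint from $U_x$. This is an ideal system. If (3) held, then $Y_n$ would meet $U_{x_n}$ while avoiding every $U_{x_k}$ with $k<n$, contrary to the assumption. We conclude by Theorem 8. ∎

**Well-quasi-orders.** Under (W), take $U_x=\{y:x\le y\}$. Every sequence has indices $k<n$ with $x_k\le x_n$, and then $U_{x_n}\subseteq U_{x_k}$. This proves (W) ⇒ (L).

**Sparse hidden graphs.** The next result shows that Theorem 3 is sharp in two respects for $\lambda=\aleph_0$. The chromatic number cannot be made finite, and the triangle cannot be replaced by a finite bipartite graph.

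**Corollary 13.** *A symmetric relation satisfies* (L) *if its hidden graph has finite chromatic number, or omits some finite bipartite graph as a subgraph.*

*Proof.* In the first case, let $U_x$ be the class of $x$ in a finite proper coloring, and apply Lemma 12.

In the second case, let $U_x=V(x)\cup\{x\}$. If the assumption of Lemma 12 fails, there are $x_n,y_n$ with $y_n\notin B(x_n)$ and $y_n\in B(x_k)$ for all $k<n$. These conditions make both sequences injective. For every $s$, the agents $x_0,\dots,x_{s-1}$ and $y_s,\dots,y_{2s-1}$ then form a $K_{s,s}$ in the hidden graph. So this graph contains every finite bipartite graph. ∎

### 5.2 Linear predictors without a well-quasi-order

Let $X=\{(\alpha,\beta):\alpha<\beta<\omega_1\}$. We take as hidden graph the *shift graph*, which joins $(\alpha,\beta)$ and $(\beta,\gamma)$ for all $\alpha<\beta<\gamma$.

**Proposition 14.** *This relation satisfies* (L) *but not* (W).

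*Proof.* The relation is the intersection of two relations. In the first, the agents hidden from $(\alpha,\beta)$ are those with first coordinate $\beta$. In the second, they are those with second coordinate $\alpha$.

In each of these relations, any two hidden sets are equal or disjoint. So Lemma 12 applies with $U_x=X\setminus B(x)$: either $U_{x_1}=U_{x_0}$, or $U_{x_0}\cup U_{x_1}=X$. Theorem 11 now gives (L).

Suppose that $\le$ witnesses (W). Color each triple $\alpha<\beta<\gamma$ by the truth values of
$$(\alpha,\beta)\le(\alpha,\gamma)\qquad\text{and}\qquad(\alpha,\gamma)\le(\beta,\gamma).$$
Take a homogeneous set $\alpha_0<\alpha_1<\dots<\delta$ of order type $\omega+1$.

The sequence $(\alpha_0,\alpha_n)_{n\ge1}$ has an increasing pair, so the first inequality holds for all triples in this set. The sequence $(\alpha_n,\delta)_{n\ge 0}$ gives the second inequality in the same way. Thus
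$$(\alpha_0,\alpha_1)\le(\alpha_0,\delta)\le(\alpha_1,\delta),$$
although $(\alpha_1,\delta)$ is hidden from $(\alpha_0,\alpha_1)$. ∎

### 5.3 Predictors without linearity

We return to $X=S\times\omega$ from Section 3.1, but now hide only the later rows:
$$B(b,n)=\bigcup_{m>n}Z^-(b,m).$$

**Proposition 15.** *This relation satisfies* (F) *but not* (L).

*Proof that* (L) *fails.* Suppose that $(\mathcal I_x)$ is a Noetherian ideal system. Mark an agent $x$ in a row $Z$ if $Z\setminus\{x\}\in\mathcal I_x$.

Each row has finitely many marked agents. Indeed, given distinct marked agents $x_0,x_1,\dots$ in $Z$, the sets $Y_n=Z\setminus\{x_0,\dots,x_{n-1}\}$ would satisfy (3).

By Lemma 4, some column $\{b\}\times\omega$ has no marked agent. Put $x_n=(b,n)$ and $Y_n=\bigcup_{m\ge n}Z^-(b,m)$. Then $Y_n\notin\mathcal I_{x_n}$ because $x_n$ is unmarked, while $Y_{n+1}=B(x_n)\in\mathcal I_{x_n}$. This is again (3), a contradiction. ∎

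*Proof that* (F) *holds.* Let $\Sigma_b=\bigcup_m Z(b,m)$. For $b\neq c$, the set $\Sigma_b\cap\Sigma_c$ is a finite union of rows. We fix representatives for three equivalence relations:

- $f^*$ represents $f$ up to changes inside finitely many sets $\Sigma_b$;
- $f^\circ$ represents $f$ up to changes inside finitely many rows;
- on each row and each column, colorings have representatives up to finitely many changes.

Fix a coloring $f$. For $b\in S$, let $f_b$ agree with $f^*$ on $\Sigma_b$ and with $f$ elsewhere, and put $g_b=(f_b)^\circ$. This coloring depends only on $f$ outside $\Sigma_b$, so every agent in column $b$ knows it.

We define the *default guess* of $(b,k)$ as follows. If $f$ and $g_b$ differ at finitely many points of the row $Z(b,k)$, it is $g_b(b,k)$. Otherwise it is the value at $(b,k)$ of the representative of $f$ on that row. Call an agent *exceptional* if its color differs from its default guess.

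Agent $(b,n)$ sees every other agent in the rows $Z(b,k)$ with $k\le n$, and every other agent in its column. It can therefore compute its default guess, and decide which agents $(b,k)$ with $k<n$ are exceptional. If none is, it uses its default guess. Otherwise it follows the representative of $f$ on its column.

A column without exceptional agents has no errors, and any other column has finitely many. It remains to show that only finitely many columns contain exceptional agents.

Choose a finite $C\subseteq S$ such that $f$ and $f^*$ agree outside $\bigcup_{c\in C}\Sigma_c$. For $b\notin C$, the colorings $f_b$ and $f$ differ only inside finitely many rows, so $g_b=f^\circ$.

Consider the agents $(b,k)$ with $b\notin C$. Their default guesses are correct on every row where $f=f^\circ$, hence on all but finitely many rows. On each remaining row, their default guesses follow a single coloring of that row, which differs from $f$ at finitely many points. So only finitely many of these agents are exceptional, as required. ∎

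Theorem 1 now follows. The implications were proved in Sections 2 and 5.1. They are strict by Proposition 14, Proposition 15 and Theorem 2, each of which uses $\aleph_1$ agents.

## 6 Conclusion

Thickness characterizes finite-error predictability for countably many agents, and we have shown in ZFC that this stops at $\aleph_1$. Even a triangle-free hidden graph puts no bound on the number of errors. For linear predictors, Noetherian ideal systems give an exact criterion, valid for every field and every number of agents.

**Open problems.** The main remaining problem is to characterize (F) itself. Proposition 15 shows that an answer must account for agents who change their behavior after noticing someone else's error.

We also do not know whether (F) is closed under intersection, or whether it always yields finite-error predictors for arbitrary sets of colors. Finally, Theorem 3 and Corollary 13 leave open whether forbidding a longer odd cycle in the hidden graph, starting with $C_5$, guarantees a finite-error predictor.
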